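\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathpartir,stmaryrd,booktabs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\Diamond}
\newcommand{\tr}[3]{[#1]\,#2\,[#3]}
\newcommand{\run}[4]{\langle #1,#2\rangle\Downarrow^{#3}#4}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\on}{\mathbin{\upharpoonright}}
\newcommand{\link}{\rightsquigarrow}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Assume}[1]{\mathsf{assume}~#1}
\newcommand{\Tick}[1]{\mathsf{tick}~#1}
\newcommand{\Local}[2]{\mathsf{local}~#1~\mathsf{in}~#2}
\newcommand{\Fv}{\mathrm{fv}}
\newcommand{\Mod}{\mathrm{mod}}

\begin{document}

\title{A Short Proof of Soundness and Completeness for Quantitative
Under-approximate Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Quantitative Under-approximate Logic}
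\institute{}
\maketitle

\begin{abstract}
Showing that a program can be expensive requires evidence that a costly
execution exists. Jin and Wang gave three program logics for this purpose, a
forward one, a backward one, and one for high-water marks, and proved each of
them sound and complete by a separate pair of inductions. This paper gives one
short proof for all three. For completeness, we turn each single execution into
a derivation and take the disjunction of the results. The argument uses no
predicate transformers and no fresh variables. It also dispenses with the
finite-support hypothesis and the program-equivalence rule of the original
proof. For soundness, we read assertions as sets of configurations, after which
the rules of the three logics fall into four cases.
\end{abstract}

\section{Introduction}

An upper bound on the resource usage of a program does not tell us whether the
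program ever comes close to it. For that, one needs an
\emph{under-approximation} of the worst case. Jin and Wang~\cite{JW} obtain such
guarantees by combining incorrectness logic~\cite{OHearn} with the numeric
assertions of quantitative Hoare logic~\cite{CHS}. Their forward logic, QFUA,
certifies that given outputs arise from costly executions. Their backward logic,
QBUA, certifies that given inputs have costly executions. A refinement,
QBUA$^\D$, also certifies that the resource runs out along the way, which bounds
the high-water mark from below.

Their main theorem says that all three logics are sound and complete. Its proof
consists of three inductions on derivations, covering 44 rules in total, and
three inductions on commands, with eight cases each. The completeness arguments
work with arbitrary assertions throughout, so they must construct intermediate
assertions and repeatedly split the given ones.

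In this paper, we prove the theorem with one induction for each direction. The
key observation is that a valid triple asserts the existence of a family of
executions, and the logics have a disjunction rule for arbitrary families. It is
therefore enough to derive one triple for each execution. Such a derivation
involves no choices, because the execution supplies the intermediate states, the
branches, the iteration counts, and the point of exhaustion. It is also the same
in all three logics.

One difficulty is that the rule for $\Local{x}{C}$ forgets everything about the
outer variable $x$. The original proof avoids this loss by renaming $x$, and
that step is the source of its finite-support hypothesis and its extra rule. In
a single execution, however, the outer $x$ is just an integer, and the rule of
constancy restores it.

This paper makes the following three contributions.
\begin{itemize}
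\item We prove the three logics complete by one lemma about single executions,
  for arbitrary assertions and without the extra rule
  (Theorem~\ref{thm:complete}).
\item We prove the three logics sound by one induction with four cases
  (Theorem~\ref{thm:sound}).
\item We obtain a normal form in which disjunction and consequence are each used
  once, at the root (Corollary~\ref{cor:normal}).
\end{itemize}
The proofs are self-contained. Unlike those of Jin and Wang, they have not been
mechanized.

\section{Overview}

We recall the existing completeness proof (\S\ref{sec:prior}) and then
illustrate ours on an example (\S\ref{sec:ours}).

\subsection{Prior Work: Completeness via Predicate Transformers}
\label{sec:prior}

Jin and Wang~\cite{JW} start from an arbitrary valid triple $\tr{P}{C}{Q}$ and
analyze $C$. For a sequence, they compute an intermediate assertion as a
strongest postcondition (QFUA) or as one of two kinds of weakest precondition
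(QBUA and QBUA$^\D$). For a choice or a loop, they split $P$ or $Q$ according to
the branch or the number of iterations. In QBUA$^\D$, they split again according
to where the resource runs out.

For $\Local{x}{C}$, they pick a variable $y$ that is fresh for $P$, $Q$ and $C$,
and pass to $C[y/x]$. This has three costs. The assertions must be
\emph{finitely supported}, i.e., depend on finitely many variables. The
induction hypothesis must cover renamed commands. Finally, to return to the
original command, their formalization adds a rule that replaces a command by a
semantically equivalent one.

\subsection{This Work: Completeness via Single Executions}
\label{sec:ours}

Consider the command $C=\Local{x}{(x\coloneqq 1;\Tick{x})}$, which costs one
unit and preserves the outer $x$. The QBUA triple $\tr{x}{C}{x-1}$ is valid: a
budget of at most $x$ leaves at most $x-1$. The rule for local variables cannot
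conclude this triple, since the assertions in its conclusion never depend
on~$x$.

We instead fix one execution, in which the budget is $p$, the outer $x$ is $v$,
and the inner $x$ starts at $0$. Write $p\on B$ for the assertion that equals
$p$ where $B$ holds and excludes all other states. Following the execution, we
derive
\begin{align*}
&\tr{p\on(x=0)}{x\coloneqq1;\Tick{x}}{(p-1)\on(x=1)}
  &&\text{by \textsc{(Assign)}, \textsc{(Tick)}, \textsc{(Seq)},}\\
&\tr{p}{C}{p-1} &&\text{by \textsc{(Local)},}\\
&\tr{p\on(x=v)}{C}{(p-1)\on(x=v)} &&\text{by \textsc{(Constancy)}.}
\end{align*}
Disjunction in QBUA is the pointwise supremum, so the disjunction of the last
line over all integers $p\le v$ is $\tr{x}{C}{x-1}$. The general proof takes
exactly these steps.

\section{Technical Details}

\S\ref{sec:lang} and \S\ref{sec:logic} restate the language and the logics
of~\cite{JW} in a notation common to the three variants. \S\ref{sec:main}
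establishes soundness and completeness.

\subsection{Syntax and Semantics}
\label{sec:lang}

Commands are given by
\[
C::=\Skip\mid x\coloneqq e\mid\Assume{B}\mid\Tick{e}\mid C;C\mid C+C\mid C^*
\mid\Local{x}{C},
\]
where $e$ and $B$ are the usual integer and Boolean expressions. The first four
forms are \emph{atomic}. We write $\Fv(C)$ for the free variables of $C$, and
$\Mod(C)\subseteq\Fv(C)$ for those that $C$ assigns. As usual, $\mathsf{local}$
is a binder: it removes its variable from both sets, and the substitution
$C[y/x]$ avoids capture.

A \emph{state} is a map $\sigma:\mathit{Var}\to\Z$. A \emph{configuration} is a
pair $a=(\sigma,p)$ of a state and a resource amount $p\in\Z$, and
$a[x\mapsto v]$ means $(\sigma[x\mapsto v],p)$. Fig.~\ref{fig:sem} defines the
\emph{executions} $\run{C}{a}{l}{b}$. The \emph{level} $l$ is the least resource
amount reached on the way from $a$ to $b$.

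\begin{figure}[t]
\begin{mathpar}\small
\run{\Skip}{(\sigma,p)}{p}{(\sigma,p)}
\and
\run{x\coloneqq e}{(\sigma,p)}{p}{(\sigma[x\mapsto e(\sigma)],p)}
\and
\inferrule{B(\sigma)}{\run{\Assume{B}}{(\sigma,p)}{p}{(\sigma,p)}}
\and
\inferrule{q=p-e(\sigma)}{\run{\Tick{e}}{(\sigma,p)}{\min\{p,q\}}{(\sigma,q)}}
\and
\inferrule{\run{C_1}{a}{l_1}{c}\\\run{C_2}{c}{l_2}{b}}
  {\run{C_1;C_2}{a}{\min\{l_1,l_2\}}{b}}
\and
\inferrule{\run{C_i}{a}{l}{b}\\i\in\{1,2\}}{\run{C_1+C_2}{a}{l}{b}}
\and
\run{C^*}{(\sigma,p)}{p}{(\sigma,p)}
\and
\inferrule{\run{C;C^*}{a}{l}{b}}{\run{C^*}{a}{l}{b}}
\and
\inferrule{\run{C}{a}{l}{b}}
  {\run{\Local{x}{C}}{a[x\mapsto v]}{l}{b[x\mapsto v]}}
\end{mathpar}
\caption{Big-step Semantics}
\label{fig:sem}
\end{figure}

An atomic command acts as a partial function on configurations, and its level is
the smaller of the initial and final amounts. Unfolding the rules for loops
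shows that the executions of $C^*$ from $a_0$ to $a_k=(\tau,q)$ are the chains
\begin{equation}\label{eq:chain}
\run{C}{a_n}{l_n}{a_{n+1}}\qquad(0\le n<k),
\end{equation}
with level $\min\{l_0,\dots,l_{k-1},q\}$. No execution has a level above its
final amount, since every rule preserves this property. The level of the chain
is therefore $\min_n l_n$ if $k>0$, and $q$ if $k=0$.

\subsection{Quantitative Under-approximate Logic}
\label{sec:logic}

A \emph{mode} $m\in\{\F,\B,\D\}$ selects QFUA, QBUA, or QBUA$^\D$. The relation
$\sem{C}_m$ consists of the pairs $(a,b)$ such that $\run{C}{a}{l}{b}$ for some
$l$, where mode $\D$ also requires $l\le0$.

An \emph{assertion} is any function $P$ from states to $\Z\cup\{\pm\infty\}$. We
write $\preceq$ for the pointwise order, and $x\notin\Fv(P)$ if changing $x$
never changes the value of $P$. Table~\ref{tab:dict} associates with $P$ a set
$|P|$ of configurations, and fixes the notation that depends on the mode.

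\begin{table}[t]
\centering
\caption{Notation in the Three Modes}
\label{tab:dict}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & Mode $\F$ & Modes $\B$ and $\D$\\
\midrule
$|P|$ & $\{(\sigma,p):p\ge P(\sigma)\}$ & $\{(\sigma,p):p\le P(\sigma)\}$\\
$\bot$ & $+\infty$ & $-\infty$\\
$\bigsqcup$ & pointwise infimum & pointwise supremum\\
$X\link_R Y$ & $\forall b\in Y.\,\exists a\in X.\,(a,b)\in R$
             & $\forall a\in X.\,\exists b\in Y.\,(a,b)\in R$\\
\bottomrule
\end{tabular}
\end{table}

\begin{definition}
A triple is \emph{valid} in mode $m$, written $\vDash_m\tr{P}{C}{Q}$, if
$|P|\link_R|Q|$ for $R=\sem{C}_m$.
\end{definition}

The assertion $P\on B$ equals $P$ where $B$ holds and $\bot$ elsewhere. The
assertion $\exists x.P$ maps $\sigma$ to $\bigsqcup_v P(\sigma[x\mapsto v])$.
Floyd's postcondition $\exists x'.\,P[x'/x]\on(x=e[x'/x])$, in which $x'$ names
the old value of $x$, is the assertion
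\[
P^{x\coloneqq e}(\tau)=
\bigsqcup\{P(\tau[x\mapsto v]):v\in\Z,\ \tau(x)=e(\tau[x\mapsto v])\}.
\]
Sums are pointwise; if opposite infinities meet, the result is $\bot$.

An integer is at most a supremum of extended integers only if it is at most one
of them, and likewise for infima. Hence the operators have their expected
meanings:
\begin{equation}\label{eq:sets}
\begin{aligned}
\textstyle|\bigsqcup_i P_i|&=\textstyle\bigcup_i|P_i|,\\
|P\on B|&=\{(\sigma,p)\in|P|:B(\sigma)\},\\
|\exists x.P|&=\{a[x\mapsto v]:a\in|P|,\ v\in\Z\},\\
|P^{x\coloneqq e}|&=\{(\sigma[x\mapsto e(\sigma)],p):(\sigma,p)\in|P|\},\\
|P+G|&=\{(\sigma,p+f):(\sigma,p)\in|P|,\ (\sigma,f)\in|G|\}.
\end{aligned}
\end{equation}
The order becomes inclusion:
\begin{equation}\label{eq:order}
P\preceq Q\iff
\begin{cases}|Q|\subseteq|P|&\text{in mode }\F,\\
|P|\subseteq|Q|&\text{in modes }\B\text{ and }\D.\end{cases}
\end{equation}

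\begin{figure}[t]
\begin{mathpar}\footnotesize
\inferrule[(Skip)]{\boxed{P\preceq0}}{\vdash\tr{P}{\Skip}{P}}
\and
\inferrule[(Assign)]{\boxed{P\preceq0}}
  {\vdash\tr{P}{x\coloneqq e}{P^{x\coloneqq e}}}
\and
\inferrule[(Assume)]{\boxed{P\preceq0}}{\vdash\tr{P\on B}{\Assume{B}}{P\on B}}
\and
\inferrule[(Tick)]{\boxed{\min\{P,P-e\}\preceq0}}{\vdash\tr{P}{\Tick{e}}{P-e}}
\and
\inferrule[(Choice)]{\vdash\tr{P}{C_i}{Q}\\i\in\{1,2\}}
  {\vdash\tr{P}{C_1+C_2}{Q}}
\and
\inferrule[(Local)]{\vdash\tr{P}{C}{Q}}
  {\vdash\tr{\exists x.P}{\Local{x}{C}}{\exists x.Q}}
\and
\inferrule[(Seq), $m\ne\D$]{\vdash\tr{P}{C_1}{R}\\\vdash\tr{R}{C_2}{Q}}
  {\vdash\tr{P}{C_1;C_2}{Q}}
\and
\inferrule[(Loop), $m\ne\D$]{\forall n<k.\ \vdash\tr{P_n}{C}{P_{n+1}}}
  {\vdash\tr{P_0}{C^*}{P_k}}
\and
\inferrule[($\D$:SeqL)]{\vdash_\D\tr{P}{C_1}{R}\\\vdash_\B\tr{R}{C_2}{Q}}
  {\vdash_\D\tr{P}{C_1;C_2}{Q}}
\and
\inferrule[($\D$:SeqR)]{\vdash_\B\tr{P}{C_1}{R}\\\vdash_\D\tr{R}{C_2}{Q}}
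  {\vdash_\D\tr{P}{C_1;C_2}{Q}}
\and
\inferrule[($\D$:LoopZero)]{P\preceq0}{\vdash_\D\tr{P}{C^*}{P}}
\and
\inferrule[($\D$:Loop)]{\forall n<k.\ \vdash_\B\tr{P_n}{C}{P_{n+1}}\\
  \exists j<k.\ \vdash_\D\tr{P_j}{C}{P_{j+1}}}
  {\vdash_\D\tr{P_0}{C^*}{P_k}}
\and
\inferrule[(Disj)]{\forall i\in I.\ \vdash\tr{P_i}{C}{Q_i}}
  {\vdash\tr{\textstyle\bigsqcup_i P_i}{C}{\textstyle\bigsqcup_i Q_i}}
\and
\inferrule[(Cons)]{P\preceq P'\\\vdash\tr{P'}{C}{Q'}\\Q'\preceq Q}
  {\vdash\tr{P}{C}{Q}}
\and
\inferrule[(Constancy)]{\vdash\tr{P}{C}{Q}\\\Fv(B)\cap\Mod(C)=\emptyset}
  {\vdash\tr{P\on B}{C}{Q\on B}}
\and
\inferrule[(Relax)]{\vdash\tr{P}{C}{Q}\\\Fv(G)\cap\Mod(C)=\emptyset\\
  \boxed{G\preceq0}}{\vdash\tr{P+G}{C}{Q+G}}
\and
\inferrule[(Subst)]{\vdash\tr{P}{C}{Q}\\y\notin\Fv(P)\cup\Fv(Q)\cup\Fv(C)}
  {\vdash\tr{P[y/x]}{C[y/x]}{Q[y/x]}}
\end{mathpar}
\caption{Proof Rules. A bare $\vdash$ stands for $\vdash_m$, and boxed premises
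are present only in mode $\D$.}
\label{fig:rules}
\end{figure}

Fig.~\ref{fig:rules} lists the proof rules. Expanding the notation in each mode
gives exactly the three systems of Jin and Wang, without their additional
equivalence rule. (Their forward constancy rule is written with $\neg B$ in
place of our $B$, which gives the same instances.)

\subsection{Soundness and Completeness}
\label{sec:main}

\begin{theorem}[Soundness]\label{thm:sound}
For every mode $m$ and all $P,C,Q$, if $\vdash_m\tr{P}{C}{Q}$, then
$\vDash_m\tr{P}{C}{Q}$.
\end{theorem}

\begin{proof}
A single induction on derivations covers all modes. Its four cases are given in
Appendix~\ref{app}.\qed
\end{proof}

For completeness, fix a set $V\subseteq\mathit{Var}$, and write
$\sigma'\sim\sigma$ if the two states agree on $V$. The reader may take
$V=\mathit{Var}$, so that $\sim$ is equality; finite sets serve only to keep
finitely supported assertions finitely supported. The \emph{point assertion} of
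a configuration $a=(\sigma,p)$ is
\[
\delta_a(\sigma')=
\begin{cases}p&\text{if }\sigma'\sim\sigma,\\\bot&\text{otherwise.}\end{cases}
\]

\begin{lemma}[Replay]\label{lem:replay}
Let $V$ contain all variables of $C$, free or bound. If $(a,b)\in\sem{C}_m$,
then $\vdash_m\tr{\delta_a}{C}{\delta_b}$.
\end{lemma}

\begin{proof}
We use induction on $C$, for all modes at once. Let $\run{C}{a}{l}{b}$ with
$a=(\sigma,p)$ and $b=(\tau,q)$, where $l\le0$ if $m=\D$.
\begin{itemize}
\item \textbf{Case} $C$ atomic:\\
  Take $P=\delta_a$ in the rule for $C$. The expressions in $C$ are constant on
  the $\sim$-class of $\sigma$. Thus $\delta_a\on B=\delta_a=\delta_b$ for
  $\Assume{B}$, and $\delta_a-e=\delta_b$ for $\Tick{e}$. An assignment maps the
  class of $\sigma$ onto the class of $\tau$, so
  $\delta_a^{x\coloneqq e}=\delta_b$. For $\Skip$ we have $a=b$. In mode $\D$,
  the boxed premise amounts to $\min\{p,q\}\le0$, which is $l\le0$.

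\item \textbf{Case} $C=C_1;C_2$:\\
  The execution passes through a configuration $c$. Apply the induction
  hypothesis to its two parts, and then \textsc{(Seq)} with $R=\delta_c$. In
  mode $\D$, one part has level at most $0$. Use mode $\D$ for that part and
  mode $\B$ for the other, and apply \textsc{($\D$:SeqL)} or
  \textsc{($\D$:SeqR)}.

\item \textbf{Case} $C=C_1+C_2$:\\
  Apply the induction hypothesis to the branch taken, and then
  \textsc{(Choice)}.

\item \textbf{Case} $C=C_1^*$:\\
  Apply the induction hypothesis to each step of the chain~\eqref{eq:chain}, and
  then \textsc{(Loop)} with $P_n=\delta_{a_n}$. In mode $\D$, either $k=0$ and
  $p\le0$, so that \textsc{($\D$:LoopZero)} applies, or some $l_j\le0$, so that
  \textsc{($\D$:Loop)} applies.

\item \textbf{Case} $C=\Local{x}{C_1}$:\\
  Here $a=a'[x\mapsto v]$ and $b=b'[x\mapsto v]$, where $\run{C_1}{a'}{l}{b'}$.
  The induction hypothesis and \textsc{(Local)} give
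  $\vdash_m\tr{\exists x.\delta_{a'}}{C}{\exists x.\delta_{b'}}$. Since
  $x\notin\Mod(C)$, we may restrict both assertions to $x=v$ by
  \textsc{(Constancy)}.\footnote{The text of~\cite{JW} leaves $\Mod$ undefined,
  and we use its standard meaning. If bound variables were counted as modified,
  this step would still be available in the system formalized there: use its
  equivalence rule to rename the binders away from $x$, apply constancy, and
  rename them back.}
  This gives the required triple, because
  \[
  (\exists x.\delta_c)\on(x=v)=\delta_{c[x\mapsto v]}
  \]
  for every configuration $c$. Indeed, both sides equal the resource amount of
  $c$ on the states that map $x$ to $v$ and agree with $c$ on $V\setminus\{x\}$,
  and both are $\bot$ elsewhere.\qed
\end{itemize}
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For every mode $m$ and all $P,C,Q$, if $\vDash_m\tr{P}{C}{Q}$, then
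$\vdash_m\tr{P}{C}{Q}$.
\end{theorem}

\begin{proof}
Choose $V$ to contain the variables of $C$ and to determine the values of $P$
and $Q$; the choice $V=\mathit{Var}$ always works. Put
\[
W=\sem{C}_m\cap(|P|\times|Q|),\qquad
P'=\bigsqcup_{(a,b)\in W}\delta_a,\qquad
Q'=\bigsqcup_{(a,b)\in W}\delta_b.
\]
Lemma~\ref{lem:replay} and \textsc{(Disj)} give
$\vdash_m\tr{P'}{C}{Q'}$.\footnote{If $W$ is empty, this is
$\tr{\bot}{C}{\bot}$. That triple also follows without \textsc{(Disj)}, by
induction on $C$, taking every assertion to be $\bot$.}
If $a\in|P|$, then $a\in|\delta_a|\subseteq|P|$, and likewise for $Q$. So
$|P'|\subseteq|P|$ and $|Q'|\subseteq|Q|$ by~\eqref{eq:sets}.

In modes $\B$ and $\D$, validity says that every $a\in|P|$ starts a pair in $W$,
so $|P'|=|P|$. In mode $\F$, it says that every $b\in|Q|$ ends a pair in $W$, so
$|Q'|=|Q|$. In either case \eqref{eq:order} gives $P\preceq P'$ and
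$Q'\preceq Q$, and \textsc{(Cons)} concludes the proof.\qed
\end{proof}

\begin{corollary}[Normal form]\label{cor:normal}
Every valid triple has a derivation that ends with \textsc{(Disj)} followed by
\textsc{(Cons)}, in which each premise of \textsc{(Disj)} has a finite
derivation using only the syntax-directed rules and \textsc{(Constancy)}. If $P$
and $Q$ are finitely supported, then all assertions in the derivation can be
chosen finitely supported, and the disjunction countable.
\end{corollary}

\begin{proof}
The derivation just constructed has this shape. For the second claim, choose $V$
finite. Every assertion in the derivation then depends only on $V$, and there
are only countably many distinct point assertions.\qed
\end{proof}

In particular, \textsc{(Relax)} and \textsc{(Subst)} are redundant. The
equivalence rule of~\cite{JW} is admissible, since it preserves validity, so
both theorems also hold when it is added.

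\section{Related Work}

\paragraph*{Under-approximate Logics.}
Forward under-approximate triples, together with an infinitary disjunction rule,
go back to de Vries and Koutavas~\cite{dVK}. O'Hearn~\cite{OHearn} developed
them into incorrectness logic, whose completeness proof treats local variables
by renaming. Raad et al.~\cite{RVO} observed that forward and backward triples
can share their rules apart from consequence, and Ascari et al.~\cite{ABGL}
describe backward triples through the converse of the program relation. Our
uniform notation rests on these two observations.

The logics studied here, and their soundness and completeness, are due to Jin
and Wang~\cite{JW}, who build on quantitative Hoare logic~\cite{CHS} and
quantitative strongest postconditions~\cite{ZK}. Theirs is the only earlier
proof that we know. It already uses disjunction to separate branches and
iteration counts, and it states the semantic facts that we prove in
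Lemma~\ref{lem:inv}. Our treatment of substitution there by swapping names
follows Gabbay and Pitts~\cite{GP}.

\paragraph*{Pointwise Completeness Proofs.}
Freezing the initial state, and recovering untouched variables by an invariance
rule, is an old technique in Hoare logic~\cite{Gorelick}. More recently,
D'Osualdo et al.~\cite{DFD} fix an initial state, and Dardinier and
M\"uller~\cite{DM} fix a set of initial states, derive the most precise triple
for it, and combine the results by an existential rule and consequence. Baldan
et al.~\cite{BBRR} define a semantics on basis elements and use a join rule to
obtain completeness. Closest to Lemma~\ref{lem:replay} is the state-by-state
form of completeness that Ascari et al.~\cite{ABGL} give for their backward
separation logic.

We therefore claim no novelty for pointwise reasoning as such. What this paper
adds is that fixing \emph{both} ends of an execution makes one lemma serve the
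forward, backward, and high-water-mark logics, and removes renaming from the
completeness proof. As in~\cite{JW}, completeness is relative to semantic
assertions and the order $\preceq$, and the derivations may be infinitely
branching.

\begin{thebibliography}{99}
\bibitem{ABGL} Ascari, F., Bruni, R., Gori, R., Logozzo, F.: Revealing sources
of (memory) errors via backward analysis. Proc. ACM Program. Lang.
\textbf{9}(OOPSLA1), 1321--1348 (2025). Earlier version: arXiv:2310.18156
\bibitem{BBRR} Baldan, P., Bruni, R., Ranzato, F., Rigo, D.: The program logic
of abstract interpretation. arXiv:2601.20370 (2026)
\bibitem{CHS} Carbonneaux, Q., Hoffmann, J., Shao, Z.: Compositional certified
resource bounds. In: PLDI (2015)
\bibitem{DM} Dardinier, T., M\"uller, P.: Hyper Hoare Logic: (dis-)proving
program hyperproperties. Proc. ACM Program. Lang. \textbf{8}(PLDI), article 207
(2024)
\bibitem{DFD} D'Osualdo, E., Farzan, A., Dreyer, D.: Proving hypersafety
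compositionally. Proc. ACM Program. Lang. \textbf{6}(OOPSLA2) (2022). Extended
version: arXiv:2209.07448
\bibitem{GP} Gabbay, M.J., Pitts, A.M.: A new approach to abstract syntax with
variable binding. Formal Aspects Comput. \textbf{13}, 341--363 (2002)
\bibitem{Gorelick} Gorelick, G.A.: A complete axiomatic system for proving
assertions about recursive and non-recursive programs. Tech. Rep. 75, University
of Toronto (1975)
\bibitem{JW} Jin, Z., Wang, D.: A program logic for under-approximating
worst-case resource usage. arXiv:2502.11091 (2025)
\bibitem{OHearn} O'Hearn, P.W.: Incorrectness logic. Proc. ACM Program. Lang.
\textbf{4}(POPL), article 10 (2020)
\bibitem{RVO} Raad, A., Vanegue, J., O'Hearn, P.W.: Non-termination proving at
scale. Proc. ACM Program. Lang. \textbf{8}(OOPSLA2) (2024)
\bibitem{dVK} de Vries, E., Koutavas, V.: Reverse Hoare logic. In: SEFM (2011)
\bibitem{ZK} Zhang, L., Kaminski, B.L.: Quantitative strongest post: a calculus
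for reasoning about the flow of quantitative information. Proc. ACM Program.
Lang. \textbf{6}(OOPSLA1) (2022)
\end{thebibliography}

\appendix
\section{Proofs}
\label{app}

This appendix proves Theorem~\ref{thm:sound}. Nothing in it is needed for
completeness.

\begin{lemma}[Invariance]\label{lem:inv}
Let $\run{C}{(\sigma,p)}{l}{(\tau,q)}$.
\begin{enumerate}
\item[(a)] The states $\sigma$ and $\tau$ agree outside $\Mod(C)$.
\item[(b)] $\run{C}{(\sigma,p+f)}{l+f}{(\tau,q+f)}$ for every $f\in\Z$.
\item[(c)] If $y\notin\Fv(C)$ and $\pi$ exchanges $x$ and $y$, then
  $\run{C[y/x]}{(\sigma\circ\pi,p)}{l}{(\tau\circ\pi,q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every rule in Fig.~\ref{fig:sem} preserves (a) and (b). For (a), an assignment
changes only its target, and $\mathsf{local}$ gives its variable the same value
at both ends. For (b), no rule tests the resource amount, and adding $f$
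commutes with $\min$.

Part (c) follows from two further properties that every rule preserves. First,
if $z\notin\Fv(C)$, then overwriting $z$ with one value at both ends gives an
execution of $C$ with the same level. (At a binder for $z$, change the value $v$
in the rule; elsewhere, overwrite $z$ in the premises.) Second, for any
transposition $\theta$ of variables, let $\theta C$ be $C$ with $\theta$ applied
to all names, including binders. Then
$\run{\theta C}{(\sigma\circ\theta,p)}{l}{(\tau\circ\theta,q)}$, since the rules
treat all names alike.

If $\theta$ exchanges two variables that are not free in a command $D$, then (a)
and the first property show that the executions of $D$ are invariant under
$\theta$. By the second property, $D$ and $\theta D$ have the same executions.
Renaming a binder is such a replacement of a subcommand, so bound names do not
affect executions. Finally, since $y\notin\Fv(C)$, the command $C[y/x]$ is
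$\pi C$ up to bound names, and (c) is the second property for $\theta=\pi$.\qed
\end{proof}

\begin{lemma}[Closure]\label{lem:link}
The following hold in every mode.
\begin{enumerate}
\item[(i)] If $X\link_R Y$ and $Y\link_S Z$, then $X\link_T Z$ for every $T$
  containing the composite of $R$ followed by $S$.
\item[(ii)] If $X_i\link_R Y_i$ for all $i$, then
  $\bigcup_i X_i\link_S\bigcup_i Y_i$ for every $S\supseteq R$.
\item[(iii)] Let $\varphi$ be a partial map on configurations such that, for
  each $(a,b)\in R$, either $\varphi$ is undefined at both $a$ and $b$, or
  $(\varphi(a),\varphi(b))\in S$. Then $X\link_R Y$ implies
  $\varphi(X)\link_S\varphi(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In modes $\B$ and $\D$, parts (i) and (ii) are immediate. For (iii), given
$\varphi(a)$ with $a\in X$, choose $b\in Y$ with $(a,b)\in R$; then $\varphi(b)$
is a witness. In mode $\F$, $X\link_R Y$ means $Y\link_{R^{-1}}X$ in mode $\B$,
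so the same statements apply to the converse relations.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:sound}]
We use induction on the derivation, for all modes at once.
\begin{itemize}
\item \textbf{Case} atomic rules, and loop rules with zero iterations:\\
  The command acts as a partial function, and zero iterations act as $\Skip$.
  By~\eqref{eq:sets}, this function is defined on the whole set denoted by the
  precondition, and maps it \emph{onto} the set denoted by the postcondition.
  This gives both readings of $\link$. In mode $\D$, an execution from
  $(\sigma,p)$ with $p\le P(\sigma)$ has level at most
  $\min\{P(\sigma),P(\sigma)-e(\sigma)\}$ for $\Tick{e}$, and at most
  $P(\sigma)$ otherwise. The premise makes this at most $0$.

\item \textbf{Case} sequence rules, and loop rules with $k>0$:\\
  Apply Lemma~\ref{lem:link}(i) along the premises. Consecutive executions of
  the parts form an execution of the whole, whose level is the least of their
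  levels. In mode $\D$, one part is taken from the $\D$-premise, so this level
  is at most $0$.

\item \textbf{Case} \textsc{(Choice)}, \textsc{(Disj)}, \textsc{(Cons)}:\\
  The first two follow from Lemma~\ref{lem:link}(ii) and~\eqref{eq:sets}.
  By~\eqref{eq:order}, \textsc{(Cons)} shrinks the universally quantified set in
  $\link$ and enlarges the existentially quantified one.

\item \textbf{Case} \textsc{(Local)}, \textsc{(Constancy)}, \textsc{(Relax)},
  \textsc{(Subst)}:\\
  Each rule passes from $\tr{P}{C}{Q}$ to a triple $\tr{P'}{C'}{Q'}$ with
  $|P'|=\bigcup_j\varphi_j(|P|)$ and $|Q'|=\bigcup_j\varphi_j(|Q|)$, for the
  following partial maps $\varphi_j$.
  \begin{center}
  \begin{tabular}{l@{\quad}l@{\quad}l}
  \toprule
  Rule & Image of $(\sigma,p)$ & Preserves executions by\\
  \midrule
  \textsc{(Local)} & $(\sigma[x\mapsto j],p)$, for $j\in\Z$
    & Fig.~\ref{fig:sem}\\
  \textsc{(Constancy)} & $(\sigma,p)$, if $B(\sigma)$
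    & Lemma~\ref{lem:inv}(a)\\
  \textsc{(Relax)} & $(\sigma,p+j)$, if $(\sigma,j)\in|G|$
    & Lemma~\ref{lem:inv}(a),(b)\\
  \textsc{(Subst)} & $(\sigma\circ\pi,p)$ & Lemma~\ref{lem:inv}(c)\\
  \bottomrule
  \end{tabular}
  \end{center}
  In the first three rows, the two set equations are instances
  of~\eqref{eq:sets}. In the last, they hold because $y\notin\Fv(P)$ gives
  $P[y/x](\sigma)=P(\sigma\circ\pi)$, and likewise for $Q$.

  By the last column, each $\varphi_j$ is either undefined at both ends of an
  execution of $C$, or takes it to an execution of $C'$. The level is unchanged,
  except that \textsc{(Relax)} adds $j$, and $j\le G(\sigma)\le0$ in mode $\D$.
  So Lemma~\ref{lem:link}(iii) applies with $R=\sem{C}_m$ and $S=\sem{C'}_m$,
  and Lemma~\ref{lem:link}(ii) takes the union over $j$.\qed
\end{itemize}
\end{proof}

\end{document}
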